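# Detector-independent limits on distinguishing post-Newtonian tidal models with binary-neutron-star signals

Claude

*Autonomous unpublished manuscript*

## Abstract

For GW170817 and GW190425, the inferred binary tidal deformability $\tilde\Lambda$ varies non-monotonically with the post-Newtonian (PN) order of the tidal phase, and Bayes factors prefer no order. We determine how much of this behavior holds for every detector. We derive an exact formula for the largest angle that any noise curve can produce between two tidal templates, after nuisance parameters are projected out.

For a GW170817-like binary observed below 1 kHz, the sine of the angle between the 7.5PN template and the 5PN, 6PN, 6.5PN, and 7PN templates is at most 0.106, 0.040, 0.037, and 0.069. The first bound is optimal up to rounding, and the others are within a factor 1.4 of optimal. Hence no test based on the full Gaussian likelihood can be expected to separate these orders at $3\sigma$ unless the tidal signal-to-noise ratio reaches 28, 75, 81, and 43. Determining which star carries the tide at mass ratio $2/3$ requires 200.

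We also prove that nine of the ten pairwise orderings of the Fisher errors and biases are independent of the noise curve. Finally, the Bayes factor between nearly parallel models reduces to the ratio of their $\tilde\Lambda$ scales. This relation matches all fourteen published values that we examine, within their sampling errors.

## I. Introduction

Tidal effects enter the gravitational-wave phase of a binary neutron star (BNS) at 5PN order [1]. The adiabatic quadrupolar contribution is known through 7.5PN order [2–4]. Its terms alternate in sign, so the inferred $\tilde\Lambda$ depends on where the series is truncated.

Narikawa and Uchikata [5] measured this dependence for GW170817 and GW190425, using data below 1000 Hz. For GW170817 the median of $\tilde\Lambda$ is 790, 536, 622, 529, and 574 at 5PN, 6PN, 6.5PN, 7PN, and 7.5PN order. Their Bayes factors show no preference among these orders, or between the PN model and models calibrated to numerical relativity (NR). They also found the antisymmetric parameter $\delta\tilde\Lambda$ to be unconstrained (see also Refs. [6, 7]).

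Other studies have considered louder signals and further models. Reference [8] found that waveform systematics exceed statistical errors at signal-to-noise ratio (SNR) above about 80. Reference [9] reported a mild preference for `TEOBResumS` in both events. References [10, 11] studied the measurement of higher-order tidal terms with the Einstein Telescope.

The standard criteria for bias and distinguishability depend on how much of a waveform difference can be absorbed by the model parameters [12–14]. References [15, 16] recently found that the unabsorbed parts of different non-tidal phase corrections are often nearly parallel. All of these calculations require a specified noise curve. They leave open whether a different detector could break the degeneracy between tidal models.

In this paper, we solve the extremal problem over all noise curves. We obtain the exact maximum of the angle between two tidal templates, bound it explicitly for the PN models, and derive its consequences for the full likelihood. To our knowledge, the formula for the maximum and the resulting limits are new. The tools are classical: zero counting in Chebyshev systems [17] and the two-point extremal configuration of the Kantorovich inequality [18]. The work is analytic, and all observational numbers are taken from Ref. [5].

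Section II defines the models and the inference problem. Section III gives the results, and Sec. IV concludes. Appendices A and B prove the two geometric theorems, and Appendix C checks the inequalities and constants. We set $G=c=1$.

## II. Parameter estimation methods

### A. Tidal deformability

Let $M$ be the detector-frame total mass, $X_i$ the mass fractions, $\eta=X_1X_2$, and $q=X_2/X_1\le1$. For component deformabilities $\Lambda_i\ge0$,

$$
\tilde\Lambda=\frac{16}{13}\sum_{i=1}^2(12-11X_i)X_i^4\Lambda_i . \tag{1}
$$

We write $u_i$ for the fraction of this sum contributed by star $i$.

### B. Waveform models for inspiraling binary neutron stars

With $v=(\pi Mf)^{1/3}$, the dominant-mode signal in detector $I$ is

$$
\tilde h_I(f)=H_I(f;\xi)\,e^{i[2\pi ft_c-\phi_c-\tilde\Lambda T(v)]},\qquad T=\frac{117}{256\eta}\,v^5p(v). \tag{2}
$$

Here $\xi$ collects the masses, spins, fractions $u_i$, distance, and angles. The point-particle factor $H_I$ is arbitrary and common to the models compared. It may be any of `TF2`, `TF2g`, and `TF2+` of Ref. [5]. We take it to be independent of $\tilde\Lambda$, which omits the tidal amplitude correction and the Love–Q relation.

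The corrected tidal phase of Refs. [3, 5] has

$$
p=1+c_2v^2-\pi v^3+c_4v^4-c_5v^5,\qquad c_n=\sum_iu_ic_n(X_i), \tag{3}
$$

with $c_n(X)$ given in Appendix C. We label its truncations 5, 6, 6.5, 7, and 7.5. The equal-mass coefficients, which define the $\tilde\Lambda$-form of Ref. [5], are

$$
c_2=\frac{3115}{1248},\qquad c_4=\frac{29323235}{3429216},\qquad c_5=\frac{2137\pi}{546}. \tag{4}
$$

### C. Bayesian inference

For stationary Gaussian noise with spectra $S_I$, the likelihood is proportional to $\exp(-\|d-h\|^2/2)$. Phase functions are compared in $L^2(w)$, where

$$
dw=4\sum_I\frac{|H_I|^2}{S_I}\,df . \tag{5}
$$

By a *noise curve* we mean any finite positive measure $w$ with compact support in $0<v\le v_m$. This covers every network, lower cutoff, and frequency grid.

The nuisance phases form the span $\mathcal N$ of $N$ powers $v^k$, $k\in K$. We assume that the support of $w$ has more than $N$ points. We use two sets:

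- $K_2=\{0,3\}$ represents $\phi_c$ and $t_c$. These enter the phase exactly linearly.
- $K_5=\{-5,-3,-2,0,3\}$ also frees the 0PN, 1PN, and 1.5PN coefficients. This is a standard idealization of unknown masses and spin [19].

Let $T^\perp$ be $T$ minus its orthogonal projection on $\mathcal N$. For two models $A$ and $B$, let $\theta$ be the angle between $T_A^\perp$ and $T_B^\perp$, and define

$$
\sigma_A=\frac1{\|T_A^\perp\|},\qquad s=\frac{\langle T_A^\perp,T_B^\perp\rangle}{\|T_A^\perp\|^2},\qquad \rho_T=\tilde\Lambda\,\|T_B^\perp\| . \tag{6}
$$

The quantity $\sigma_A$ is the Fisher error of $\tilde\Lambda$. In the linear-signal approximation, a signal of model $B$ is recovered by model $A$ with mean deformability $s\tilde\Lambda$ [12].

We call $\rho_T=\tilde\Lambda/\sigma_B$ the *tidal SNR*. For $K_2$ it is the significance of the tide when the masses and spins are known. It should not be confused with the total SNR, which is generally much larger.

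### D. Source parameters and their priors

Our statements about PN models assume $q\ge2/3$ and $v_m\le0.38$. For a 1000 Hz cutoff, $v_m=0.35$ corresponds to $M=2.77M_\odot$, as for GW170817. The value $v_m=0.38$ corresponds to $3.55M_\odot$, which covers GW190425.

Where a prior is needed, the prior on $\xi$ is arbitrary within this domain and $\tilde\Lambda$ is uniform on $[0,\Lambda_{\max}]$. The parameters $\phi_c$ and $t_c$ are uniform over their periods, the latter being the duration of the data segment.

## III. Results

First, we find the largest angle that any noise curve can produce. With $D=v\,d/dv$, define

$$
L=\prod_{k\in K}(D-k),\qquad r_G=\frac{LG}{Lv^5}. \tag{7}
$$

We drop the common constant in $T$ when forming $r_A=r_{T_A}$. A term $v^n$ in $p$ then contributes $g_nv^n$ to $r$, where

$$
g_n=\prod_{k\in K}\frac{5+n-k}{5-k}.
$$

For $K_2$, $(g_0,\dots,g_5)=(1,1.8,2.8,4,5.4,7)$. For $K_5$, $(g_2,\dots,g_5)=(5.4,\,143/14,\,17.82,\,29.25)$.

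For a set $Y$ of $N$ points in $(0,v_m)$, let $R_G$ be $G$ minus the element of $\mathcal N$ that agrees with $G$ on $Y$. For $y\in(0,v_m]\setminus Y$, put $\tau_Y(y)=R_{T_B}(y)/R_{T_A}(y)$.

**Theorem 1.** *Let $T_A$ and $T_B$ be any smooth tidal phases with $r_A,r_B>0$ on $(0,v_m]$.*

*(a) For every noise curve, $s$ is a weighted average of values of $r_B/r_A$.*

*(b) The supremum of $\sin\theta$ over all noise curves equals*

$$
\kappa=\sup_Y\ \sup_{y,y'}\ \frac{|\tau_Y(y)-\tau_Y(y')|}{\tau_Y(y)+\tau_Y(y')} . \tag{8}
$$

The proof is in Appendix A. The ratio $\tau$ depends on $N+1$ frequencies, but only one of them varies between the two terms in Eq. (8). The noise curve fixes the other $N$, which are the zeros of $T_A^\perp$. This makes $\kappa$ smaller than the variation of $r_B/r_A$ across the band would suggest.

Next, we evaluate $\kappa$ for the PN models. In each pair we take $A$ to be the model with the smaller $r$, and set

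$$
F=v^3(p_B-p_A),\qquad \mu=v_m^2\max_{v\le v_m}\frac{r_F}{r_B}. \tag{9}
$$

**Theorem 2.** *Let $K=K_2$, $q\ge2/3$, and $v_m\le0.38$, with any fractions $u_i$. Between the 5PN and 7.5PN models,*

$$
\kappa=\frac{p_{7.5}(v_m)-1}{p_{7.5}(v_m)+1}. \tag{10}
$$

*Between the 7.5PN model and each of the 6PN, 6.5PN, and 7PN models,*

$$
\kappa\le\frac{\mu}{2-\mu}\qquad\text{when }\mu<1 . \tag{11}
$$

*Equation (11) also holds in two further cases: when $B$ adds a term $bv^n$ with $b>0$ and $n\ge4$ to $p_{7.5}$, and when $A$ and $B$ are the 7.5PN phases of the two individual stars at $q=2/3$.*

The proof is in Appendix B, and Table I gives the values. The lower bounds in the table are approached by explicit limiting noise curves, so no upper bound can be improved by more than a factor 1.4.

The added term in Theorem 2 covers an 8PN power $bv^6$. For it, $\mu\le5.4\,bv_m^6/r_{7.5}(v_m)$.

**Table I.** The constant $\kappa$ for $K_2$. The first four rows use Eq. (4). The last column gives lower bounds on the tidal SNR needed for a $3\sigma$ rejection with probability one half, at $v_m=0.35$ and $0.38$.

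| Pair | $\kappa$, $v_m=0.35$ | $\kappa$, $v_m=0.38$ | Required $\rho_T$ |
|---|---|---|---|
| 5PN, 7.5PN | 0.1051 | 0.1185 | 28, 25 |
| 6PN, 7.5PN | 0.030–0.040 | 0.039–0.053 | 75, 56 |
| 6.5PN, 7.5PN | 0.032–0.037 | 0.037–0.043 | 81, 69 |
| 7PN, 7.5PN | 0.054–0.069 | 0.073–0.094 | 43, 31 |
| Two stars, $q=2/3$ | 0.012–0.015 | 0.014–0.017 | 200, 176 |

Because $t_c$ and $\phi_c$ enter linearly, these constants control the full likelihood without a high-SNR approximation. Let $\mathcal Z_A$ and $\mathcal Z_B$ be the evidences. Let $\mathcal Z_*$ be the evidence of model $A$ when its $\tilde\Lambda$ prior is uniform on $[0,s(\xi)\Lambda_{\max}]$.

**Theorem 3.** *Let $K=K_2$, and let the data contain a signal of model $B$.*

*(a) Consider any test whose false-alarm probability is at most $\alpha$ for every signal of model $A$ with $\tilde\Lambda\ge0$. It rejects $A$ with probability at most*

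$$
\Phi\!\left(\Phi^{-1}(\alpha)+\kappa\rho_T\right), \tag{12}
$$

*where $\Phi$ is the normal distribution function. For independent events, each with its own $\tilde\Lambda$, replace $\kappa\rho_T$ by its root sum of squares.*

*(b) Let $\epsilon^2$ be the prior mean of $(\kappa\rho_T)^2$. Averaged over the prior of $B$ and over the noise,*

$$
\mathbb E\left|\ln(\mathcal Z_B/\mathcal Z_*)\right|\le\epsilon+\tfrac12\epsilon^2 . \tag{13}
$$

*The posterior of $(\xi,s\tilde\Lambda)$ in model $B$ and the posterior of $(\xi,\tilde\Lambda)$ in model $A$ with the rescaled prior differ in total variation by at most $\epsilon/2$ on average.*

*Proof.* At fixed $\xi$, write $T_B=sT_A+a_0+a_1f+e$, where $\|e\|=\sin\theta\,\|T_B^\perp\|$. The signal of model $B$ then equals $e^{-i\tilde\Lambda e}$ times a signal of model $A$ with deformability $s\tilde\Lambda$ and shifted $t_c,\phi_c$. Since $|e^{ix}-1|\le|x|$, the two signals are at distance at most $\kappa\rho_T$. The Neyman–Pearson lemma for two Gaussian means gives (a). Squared distances add over independent events.

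For (b), compare the joint law of parameters and data in model $B$ with the law in which the same parameters generate the matched signal of model $A$. The shifts preserve the priors of $t_c$ and $\phi_c$, so the data densities are $\mathcal Z_B$ and $\mathcal Z_*$. The Kullback–Leibler divergence of the joint laws is half the mean squared distance, hence at most $\epsilon^2/2$.

By the chain rule, this bounds both the divergence of the data densities and the mean divergence of the posteriors. Pinsker's and Jensen's inequalities bound both total variations by $\epsilon/2$. The inequality $\ln x\le x-1$ gives $\mathbb E[\ln(\mathcal Z_*/\mathcal Z_B)]_+\le\epsilon/2$. Adding twice this quantity to the divergence gives Eq. (13). ∎

Part (b) is a standard type of posterior stability argument (compare Ref. [20]). What is new is the detector-independent constant that enters it.

Equation (12) gives the last column of Table I as $3/\kappa$. For example, a detector that can separate 6.5PN from 7.5PN order in a GW170817-like signal would measure $\tilde\Lambda$ to about 1.2% or better if the masses and spins were known.

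The last row of the table concerns $\delta\tilde\Lambda$. Every division of the tide between the stars gives a template in the cone spanned by the two single-star templates, so the bound applies to any two divisions. In particular, with the deformabilities left free, the 7.5PN tidal phase cannot distinguish a BNS with $q=2/3$ from a black-hole–neutron-star binary at $3\sigma$ for $\rho_T$ below the listed value.

We now consider the non-monotonic dependence on PN order. For both $K_2$ and $K_5$, Appendix C shows that

$$
1=r_5<r_{6.5}<r_{7.5}<\min(r_6,r_7)\qquad(0<v\le0.38). \tag{14}
$$

If $r_B>r_A$, Theorem 1(a) gives $s>1$, and therefore $\|T_B^\perp\|\ge s\|T_A^\perp\|>\|T_A^\perp\|$. Thus, for every noise curve,

$$
\sigma_5>\sigma_{6.5}>\sigma_{7.5}>\max(\sigma_6,\sigma_7). \tag{15}
$$

In the linear-signal approximation, a template to the left of the signal's order in Eq. (15) overestimates $\tilde\Lambda$ on average. A template to the right underestimates it.

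The remaining comparison is not universal, because $r_7-r_6$ changes sign at $v=\pi g_3/(g_4c_4)$. Noise curves concentrated on either side of this point give opposite orderings.

The published results follow this pattern. In the order 5, 6.5, 7.5, 6, 7, the symmetric 90% interval widths in Ref. [5] are:

- GW170817: 1254, 994, 910, 826, 832.
- GW190425: 1091, 927, 843, 786, 806.

The medians obey the same nine inequalities. The 6PN and 7PN results are nearly tied, and their widths and medians rank them oppositely.

Theorem 1 also gives a cruder bound when masses and spin are free. For $K_5$, Eq. (4), and $v_m=0.35$, the ratio of $r_{7.5}$ to any lower-order $r$ varies by less than a factor 2.13 (Appendix C). Hence $\kappa\le0.37$. Reading the published GW170817 interval as Gaussian gives $\tilde\Lambda/\sigma\simeq2.1$. In this approximation the models are less than $0.8\sigma$ apart, whatever the shape of the noise curve.

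Finally, we interpret the Bayes factors. Suppose that $s$ is constant over the posterior and that the likelihood of model $A$ is negligible above $\min(1,s)\Lambda_{\max}$. Then $\mathcal Z_*=\mathcal Z_A/s$. When $\epsilon$ is small, Theorem 3(b) gives

$$
\mathrm{BF}_{A/B}\simeq s\simeq\frac{\operatorname{median}_A\tilde\Lambda}{\operatorname{median}_B\tilde\Lambda}. \tag{16}
$$

The model with weaker tides is favored because the same signals occupy a larger fraction of its prior. This occurs whichever model is correct. Related prior-volume effects in equation-of-state comparisons were described in Ref. [21].

Table II compares Eq. (16) with Ref. [5]. All fourteen values agree within one quoted standard deviation, with no fitted parameter. The comparison is an empirical check and not a corollary: we have not evaluated $\epsilon$ for these events or $\kappa$ for the NR-calibrated models, and `KyotoTidal` is nonlinear in $\tilde\Lambda$.

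**Table II.** $\ln\mathrm{BF}_{7.5\mathrm{PN}/B}$ from the ratio of medians, and as published in Tables V and VII of Ref. [5]. We read the published values as natural logarithms. Their errors are 0.14–0.16.

| $B$ | GW170817, Eq. (16) | Published | GW190425, Eq. (16) | Published |
|---|---|---|---|---|
| 5PN | −0.32 | −0.17 | −0.28 | −0.40 |
| 6PN | 0.07 | 0.20 | 0.09 | 0.14 |
| 6.5PN | −0.08 | −0.04 | −0.08 | −0.03 |
| 7PN | 0.08 | 0.09 | 0.10 | 0.02 |
| `KyotoTidal` | 0.16 | 0.25 | 0.17 | 0.22 |
| `NRTidalv2` | 0.26 | 0.23 | 0.28 | 0.32 |
| `NRTidal` | 0.33 | 0.46 | 0.38 | 0.37 |

In Ref. [9], the preferred model also gives the largest $\tilde\Lambda$ for GW170817. This is the sign expected from Eq. (16). A preference repeated across events therefore need not indicate a more accurate waveform.

## IV. Conclusion

We have determined the largest angle between two tidal templates over all noise curves. For the PN models below 1 kHz it is at most about 0.1 rad. The lack of preference found for two events in Ref. [5] therefore persists for every detector network and every test until the tidal SNR reaches the values in Table I. The observed alternation of the estimates also has a detector-independent form, Eq. (15), in which only the order of 6PN and 7PN depends on the noise.

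These results do not tighten the measured value of $\tilde\Lambda$, and the thresholds are necessary but not sufficient. They apply to the waveform (2) with $v\le0.38$. Tidal amplitude corrections, higher frequencies, or a common equation of state across events can supply further information. Equation (8) applies to any tidal phase with $r>0$, so it can also be evaluated for NR-calibrated models that satisfy this condition.

## Appendix A: The largest angle over all noise curves

**Zero counting.** Since $(D-k)G=v^{k+1}(v^{-k}G)'$, repeated use of Rolle's theorem shows that a function with $N+1$ distinct zeros has $LG=0$ somewhere between them. By Descartes' rule, a nonzero combination of $j+1$ powers has at most $j$ positive zeros, counted with multiplicity. Interpolation from $\mathcal N$ at $N$ points is therefore unique.

Since $r_A>0$, the residual $R_{T_A}$ has no zeros outside $Y$. The function $R_{T_B}-\tau_Y(y)R_{T_A}$ vanishes on $Y\cup\{y\}$, so

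$$
\tau_Y(y)=\frac{r_B(\zeta)}{r_A(\zeta)} \tag{A1}
$$

for some $\zeta$ between these points.

**Zeros of the projected template.** The function $T_A^\perp$ has at most $N$ zeros. Suppose that it changes sign at only $j<N$ points. Some combination of $j+1$ nuisance powers changes sign at exactly those points and has no other zeros. Its product with $T_A^\perp$ has one sign and at most $N$ zeros, so its integral against $w$ is nonzero. This contradicts orthogonality.

Thus $T_A^\perp$ has exactly $N$ zeros, all in $(0,v_m)$. Taking $Y$ to be this set, we have $T_A^\perp=R_{T_A}$.

**Part (a).** The functions $T_B^\perp$ and $R_{T_B}$ differ by an element of $\mathcal N$. Therefore

$$
s=\frac{\int\tau_Y\,R_{T_A}^2\,dw}{\int R_{T_A}^2\,dw},
$$

and Eq. (A1) proves (a).

**Upper bound in (b).** Projection cannot increase a norm, so for every $\lambda$,

$$
\sin\theta\,\|T_A^\perp\|\le\|R_{T_A}-\lambda R_{T_B}\|\le\sup_y|1-\lambda\tau_Y(y)|\;\|T_A^\perp\| .
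$$

Let $\tau_+$ and $\tau_-$ be the supremum and infimum of $\tau_Y$. Choosing $\lambda=2/(\tau_++\tau_-)$ gives $\sin\theta\le(\tau_+-\tau_-)/(\tau_++\tau_-)\le\kappa$. If $\tau_+$ is infinite, then $\kappa=1$ and the bound is trivial.

**Sharpness.** Fix $Y$, $y$, and $y'$, and write $\tau=\tau_Y(y)$ and $\tau'=\tau_Y(y')$. Give $y$ the weight $1/[\tau R_{T_A}(y)^2]$, and give $y'$ the analogous weight. Let the weights on $Y$ tend to infinity.

The projection then tends to interpolation on $Y$. The squared norms of the two projected templates tend to $1/\tau+1/\tau'$ and $\tau+\tau'$, and their inner product tends to 2. Hence

$$
\cos^2\theta\to\frac{4\tau\tau'}{(\tau+\tau')^2},\qquad \sin\theta\to\frac{|\tau-\tau'|}{\tau+\tau'} .
$$

The angle depends continuously on finitely many integrals against $w$, so smooth noise curves approach the same limit. ∎

## Appendix B: Bounds for the post-Newtonian templates

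Here $K=K_2$, so $\mathcal N$ consists of the affine functions of $f$. The function $r_G$ is the ratio of the second derivatives of $G$ and $v^5$ with respect to $f$.

Fix $Y=\{a,b\}$ with $a<b$. Let $R_0$ be the residual of $v^5$, and put $t_G(y)=R_G(y)/R_0(y)$, allowing $y=0$. By convexity, $R_0(y)$ has the sign of $(y-a)(y-b)$. The function $t_G$ is a ratio of second divided differences in $f$, so it is symmetric in $a$, $b$, and $y$. We write $t_A$ for $t_G$ with $G=v^5p_A$, so that $\tau_Y=t_B/t_A$.

**Lemma 1.** *If $r_A>0$ and $r_B/r_A$ is strictly increasing, then $\tau_Y$ is increasing.*

*Proof.* The function $E=R_{T_B}-\tau_Y(y)R_{T_A}$ vanishes at $a$, $b$, and $y$. Its second derivative in $f$ changes sign exactly once, from negative to positive. Therefore $E(y')$ has the sign of $(y'-a)(y'-b)(y'-y)$. Dividing by $R_{T_A}(y')$ shows that $\tau_Y(y')-\tau_Y(y)$ has the sign of $y'-y$. ∎

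**Lemma 2.** *Let $G=v^5P(v)$.*

*(i) If $v^2P$ is convex in $x=v^2$, then $t_G(y)\ge t_G(0)$.*

*(ii) If $P$ is nondecreasing, then $t_G(y)-t_G(0)\le y^2\,t_{G/v^2}(y)$.*

*Proof.* The function $U=R_G-t_G(0)R_0$ vanishes at $0$, $a$, and $b$. It therefore has the form $U=G-t_G(0)v^5+\gamma v^3$.

In case (i), $U/v^3$ is convex in $x$ and vanishes at $a^2$ and $b^2$. Hence $U/R_0\ge0$.

In case (ii), write $R_{G/v^2}=v^3P-\beta_1v^3+\beta_0$. Its zeros at $a$ and $b$ give

$$
\beta_0(a^{-3}-b^{-3})=P(b)-P(a),
$$

so $\beta_0\ge0$. With $\lambda=t_G(0)-\beta_1$,

$$
v^2R_{G/v^2}-U=v^2(\lambda v^3-\gamma v+\beta_0)=\lambda v^2(v-a)(v-b)(v+a+b).
$$

The factorization holds because the cubic vanishes at $a$ and $b$ and has no quadratic term. It gives $\beta_0=\lambda ab(a+b)$, so $\lambda\ge0$. Dividing by $R_0$ proves (ii). ∎

**Proof of Theorem 2.** Appendix C verifies three conditions for each pair:

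- (H1) $r_A>0$, and $r_B/r_A$ increases strictly from 1.
- (H2) $p_B-p_A$ is nondecreasing.
- (H3) $xp_A$ is convex in $x$.

By Lemma 1, the extremes of $\tau_Y$ are at $y=0$ and $y=v_m$. Put $\delta=t_B-t_A$, which is nonnegative by Eq. (A1). Let $\Delta$ denote the value at $v_m$ minus the value at 0. Then

$$
1-\frac{\tau_Y(0)}{\tau_Y(v_m)}
=\frac{t_A(0)\,\Delta\delta-\delta(0)\,\Delta t_A}{t_A(0)\,t_B(v_m)}
\le\frac{\Delta\delta}{t_B(v_m)}
\le v_m^2\,\frac{t_F(v_m)}{t_B(v_m)}\le\mu .
$$

The three inequalities use Lemma 2(i), Lemma 2(ii), and Eq. (A1) applied to $F$ and $T_B$. Equation (8) now gives Eq. (11).

For the 5PN and 7.5PN pair, $t_A=1$ and $r_F$ is decreasing (Appendix C). Lemma 1 applied to $-F$, together with symmetry, shows that $t_F$ decreases in each of its three nodes. Thus $t_F(v_m)$ is at most its limit as $a,b\to0$, which is $F(v_m)/v_m^5$.

Lemma 2(ii) then gives $\Delta t_B\le p_{7.5}(v_m)-1$. Since $t_B(0)\ge1$, the right side of Eq. (10) is an upper bound on $\kappa$. It is approached as $a,b\to0$, where $\tau_Y(y)\to p_{7.5}(y)$. ∎

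## Appendix C: Coefficients and numerical constants

**Range of the coefficients.** Equation (4) of Ref. [5] gives

$$
c_2(X)=\frac{5N_2}{672(12-11X)},\quad c_4(X)=\frac{5N_4}{24(12-11X)},\quad c_5(X)=\frac{\pi N_5}{672(12-11X)},
$$

where

$$
\begin{aligned}
N_2&=3179-919X-2286X^2+260X^3,\\
N_4&=\tfrac{193986935}{571536}-\tfrac{13060861}{381024}X-\tfrac{59203}{378}X^2-\tfrac{209495}{1512}X^3+\tfrac{965}{54}X^4-4X^5,\\
N_5&=27719-22415X+7598X^2-10520X^3 .
\end{aligned}
$$

On $0.4\le X\le0.6$, each $N_n$ is concave. The numerator $N_n'(12-11X)+11N_n$ of the derivative therefore decreases, and it is still positive at $X=0.6$. Thus $(c_2,c_4,c_5)$ increases from $(2.41060,8.00964,11.86918)$ to $(2.56393,9.04860,12.75489)$.

The polynomial $(12-11X)(1.49c_4-c_5)$ is concave and positive at both ends of the interval. Hence, for any $u_i$,

$$
2.4\le c_2\le2.6,\qquad 8\le c_4\le9.1,\qquad 11.8\le c_5\le1.49c_4 .
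$$

In particular, $c_4^2/c_5<7.02$. Define

$$
Q[j,k,l]=j\pi-kc_4v+lc_5v^2 .
$$

Its discriminant is negative whenever $7.02k^2<4\pi jl$. This holds for every $Q$ used below, so each is positive.

**Ordering.** For both nuisance sets and $v\le0.38$, the differences

$$
\begin{aligned}
r_{6.5}-r_5&=v^2(g_2c_2-\pi g_3v), & r_{7.5}-r_{6.5}&=v^4(g_4c_4-g_5c_5v),\\
r_6-r_{7.5}&=v^3Q[g_3,g_4,g_5], & r_7-r_{7.5}&=g_5c_5v^5
\end{aligned}
$$

are positive. This proves Eq. (14).

**Condition (H3).** At 7.5PN order,

$$
4\,\frac{d^2(xp)}{dx^2}=(8c_2-15\pi v)+v^2(24c_4-35c_5v).
$$

Both brackets are positive. The other truncations are covered by the same two inequalities.

**Conditions (H1) and (H2).** The function $v^2/r_{7.5}$ increases, because

$$
2r_{7.5}-Dr_{7.5}\ge2+4\pi v^3-10.8c_4v^4>0.6 .
$$

The same estimate holds for $r_7$. For pairs with $r_A=r_{7.5}$, it thus suffices for (H1) that $(r_B-r_A)/v^2$ be positive and nondecreasing.

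- *7.5PN and 7PN, or an added power.* The difference is a single positive term, so both conditions hold.
- *7.5PN and 6PN.* The derivative of $(r_B-r_A)/v^2$ is $Q[4,10.8,21]$, and $(p_B-p_A)'=v^2Q[3,4,5]$.
- *Two stars.* Here $p_B-p_A=0.15334v^2+1.03896v^4-0.88571v^5$ to the digits shown. Both it and $(r_B-r_A)/v^2$ increase for $v<0.6$.
- *6.5PN and 7.5PN.* The function $v/r_{6.5}$ increases, because $1-2.8c_2v^2+8\pi v^3>0.9$. The function $(r_B-r_A)/v$ increases, because $16.2c_4>28c_5v$. Condition (H2) follows from $4c_4>5c_5v$.
- *5PN and 7.5PN.* We have $r_{7.5}'/v=(5.6c_2-12\pi v)+v^2(21.6c_4-35c_5v)$. Both terms are positive for $v\le0.35$. For $0.35\le v\le0.38$ they exceed $-0.9$ and $1.7$, respectively. Condition (H2) follows from $2c_2>3\pi v$ and $4c_4>5c_5v$. Also, $r_F'=-Q[1.8,5.6,12]<0$.

**Upper bounds in Table I.** We need $\max r_F/r_B$ at $v_m=0.35$ and $0.38$.

- *7PN.* The ratio $4c_5v^3/r_7$ increases, and its endpoint values are below 1.050 and 1.183.
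- *6PN.* Here $r_F=1.8\pi v-2.8c_4v^2+4c_5v^3$. For $0\le m\le0.7$, the derivative of $r_F-mr_6$ has negative discriminant and is positive. The endpoint ratios, which are below 0.623 and 0.692, are therefore the maxima.
- *6.5PN.* Here $r_F=2.8c_4v^2-4c_5v^3$. The derivative of $0.57r_{7.5}-r_F$, divided by $v$, is increasing. The only minimum is near $v=0.294$ and exceeds 0.001, so the ratio is below 0.57.
- *Two stars.* The polynomial $0.23r_B-r_F$ decreases and exceeds 0.002 at $v=0.38$, so the ratio is below 0.23.

**Lower bounds in Table I.** Let the three nodes approach $(0,0,0)$, $(0,0,v_m)$, $(0,v_m,v_m)$, or $(v_m,v_m,v_m)$. A term $v^n$ in $p$, with $n>0$, then contributes to $t$ the value $v_m^n$ times $0$, $1$, $1+n/2$, or $g_n$, respectively.

Consecutive configurations differ in one node, so each consecutive pair gives a lower bound in Eq. (8). For Eq. (4), the last three configurations give:

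| Order | $t$ at $v_m=0.35$ | $t$ at $v_m=0.38$ |
|---|---|---|
| 6 | 1.3058, 1.6115, 1.8561 | 1.3604, 1.7208, 2.0092 |
| 6.5 | 1.1711, 1.2748, 1.3173 | 1.1880, 1.2899, 1.3196 |
| 7 | 1.2994, 1.6597, 2.0103 | 1.3663, 1.8248, 2.2825 |
| 7.5 | 1.2348, 1.4337, 1.5582 | 1.2689, 1.4838, 1.6005 |

For the two stars, the first two configurations give $\tau=1$ and $\tau=1.0244$ at $v_m=0.35$. At $v_m=0.38$ they give $\tau=1$ and $\tau=1.0295$.

**The bound for $K_5$.** With Eq. (4),

$$
r_{7.5}=1+(13.478v^2-32.089v^3)+(152.38v^4-359.66v^5).
$$

Maximizing the two brackets separately gives $r_{7.5}/r_{6.5}<r_{7.5}<1.76$.

The ratio $r_7/r_{7.5}$ increases because $5r_7-Dr_7>0$. The ratio $r_6/r_{7.5}$ increases because both $v^2/r_6$ and $(r_6-r_{7.5})/v^2$ increase. At $v=0.35$ these ratios are below 2.13 and 1.59. Equations (A1) and (8) then give $\kappa\le1.13/3.13<0.37$.
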